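\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Traces of Orlicz--Sobolev spaces]{Traces of Orlicz--Sobolev spaces on arbitrary measures and Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures $\mu$ for which an Orlicz--Sobolev space of integer order on $\R^n$ embeds into an Orlicz or Musielak--Orlicz space $L^\psi(\mu)$. The criterion uses dyadic cubes and no capacities. It needs no doubling condition and no relation between the two Young functions, and it gives the norm of the embedding up to a factor depending only on the dimension and the order. As an application we characterize trace inequalities for Riesz potentials, including those between variable exponent spaces.
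\end{abstract}
\maketitle

\section{Introduction}

A trace inequality for an Orlicz--Sobolev space is an estimate
\begin{equation}\label{trace}
\|u\|_{L^\psi(\mu)}\le K\|\nabla^m u\|_{L^\varphi(\R^n)},\qquad u\in C_c^\infty(\R^n),
\end{equation}
where $\varphi,\psi$ are Young functions and $\mu$ is a measure on $\R^n$. The trace problem asks for which measures it holds.

For $\varphi(t)=t^p$ and $\psi(t)=t^q$ the answer is classical and splits into cases, see \cite{AH,Ma}. A growth condition on balls is necessary and sufficient if $p=1$ (Maz'ya) or $1<p<q$ (Adams \cite{Ad}). For $p=q>1$ there are the capacitary criterion of Maz'ya and the testing criterion of Kerman and Sawyer \cite{KS}. For $q<p$ there are the capacitary criterion of Maz'ya and Netrusov \cite{MN} and the Wolff potential criterion of Cascante, Ortega and Verbitsky \cite{COV}.

Beyond powers, the sharp results known to us restrict either the measure or the function $\varphi$. Cianchi \cite{Ci} found the optimal $\psi$ for the Lebesgue measure, and Cianchi, Pick and Slav\'ikov\'a \cite{CPS} treated measures with $\mu(B(x,r))\le Cr^d$. The capacitary criteria for Orlicz targets in \cite{Ma} and in the paper of Cianchi and Maz'ya \cite{CM} keep a power on the gradient side. Wolff potentials with doubling Orlicz growth were studied in \cite{Mal,CGZ}. To our knowledge, the problem has remained open for general $\varphi$, $\psi$ and $\mu$. One obstacle is that two Young functions need not fall into any of the classical cases, since their order may change infinitely many times.

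The same obstacle appears in a problem without derivatives, which was solved by Le\'snik and Tomaszewski \cite{LT} following ideas of Djakov and Ramanujan \cite{DR}. They proved that multiplication by $y$ maps $L^\varphi$ into $L^\psi$ exactly when $y$ belongs to the Orlicz space generated by
\[
\psi\ominus\varphi(y)=\sup_{s\ge 0}\{\psi(sy)-\varphi(s)\}.
\]
They test the operator on a function $x$ at which a truncated form of this supremum is attained, so that $\varphi(x)\le\psi(xy)$. It is not known in advance that $x$ lies in the unit ball, so $x$ is assembled from small pieces. After each piece is added, the norm inequality pushes the modular back below its previous bound. Extensions to other spaces of multipliers are given in \cite{LT2,KT}.

We carry this idea over to \eqref{trace}. To each height $2^k$ we attach the measure $\nu_k=\psi(2^k/\lambda)\mu$ and its dyadic Wolff potential. Our pieces are these potentials, localized to a cube and cut off at height $2^k$. The induction of \cite{LT} then gives
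\[
\sum_k\nu_k(B_k)\le 1
\]
for large $\lambda$, where $B_k$ is the union of the cubes of mass at most one on most of which the cut-off is reached. This condition takes the place of $y\in L^{\psi\ominus\varphi}$.

Our main result, Theorem \ref{main}, says that this condition, together with a growth condition on the cubes of mass greater than one, is equivalent to \eqref{trace}. It holds for all Young functions, measures, orders and dimensions, and also for inhomogeneous Sobolev norms. The function $\psi$ may depend on the point. In Theorem \ref{riesz} we deduce the corresponding result for Riesz potentials.

Several other ingredients are borrowed. Dyadic Wolff potentials go back to Hedberg and Wolff \cite{HW}. For powers, Hardy inequalities on trees were characterized in \cite{ARS}, and testing on families of cubes was used in \cite{HHL} to unify the cases $p\le q$ and $q<p$. We also use Maz'ya's truncation method \cite{Ma}, and stopping arguments with medians in the manner of Str\"omberg \cite{St} and Lerner \cite{Le}. The usual proofs rely on maximal theorems, which would require doubling of $\varphi$ and of its conjugate. Lemmas \ref{energy} and \ref{quant} avoid this.

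\section{Notation and preliminaries}

A \emph{Young function} is a convex, left-continuous function $\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$. We put $\varphi(\infty)=\sup\varphi$ and $0\cdot\infty=0$. Convexity gives
\begin{equation}\label{conv}
\sum_i\varphi(\tau_i)\le\varphi\Big(\sum_i\tau_i\Big),\qquad \sum_{k\in\mathbb Z:\ 2^k\le\tau}\varphi(2^k)\le2\varphi(\tau).
\end{equation}
A \emph{Musielak--Orlicz function} is a Borel function on $\R^n\times[0,\infty)$ which is a Young function in the second variable. Throughout, $\varphi$ and $\psi$ are such functions and $\mu$ is a $\sigma$-finite Borel measure on $\R^n$. We use the modulars
\[
\varrho_\psi(u)=\int\psi(x,|u(x)|)\,d\mu(x),\qquad \varrho_\varphi(f)=\int\varphi(x,|f(x)|)\,dx.
\]
Each modular $\varrho$ defines the Luxemburg norm $\|u\|=\inf\{c>0:\varrho(u/c)\le1\}$. This norm has the Fatou property, and
\begin{equation}\label{nm}
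\|u\|\le\max\{1,\varrho(u)\},\qquad \|u\|\le1\ \Rightarrow\ \varrho(u)\le\|u\|.
\end{equation}
We write $\varphi\in\Delta_2$ if $\varphi(x,2\tau)\le D\varphi(x,\tau)$ for some $D\ge2$ and all $x,\tau$.

Two settings are treated at once.
\begin{itemize}
\item In the \emph{homogeneous setting}, $\D$ is the family of all half-open dyadic cubes, and $\|u\|_{m,\varphi}=\|\nabla^mu\|_\varphi$.
\item In the \emph{inhomogeneous setting}, $\D$ consists of the dyadic cubes of side at most one, and $\|u\|_{m,\varphi}=\sum_{l=0}^m\|\nabla^lu\|_\varphi$. The cubes of side one are then called \emph{top cubes}.
\end{itemize}
Sums over cubes run over $\D$. The side of $Q$ is $\ell_Q$, its dyadic ancestor of side $2^i\ell_Q$ is $Q^{(i)}$, and $\hat Q=Q^{(1)}$. A quantity indexed by $\hat Q$ is zero if $Q$ is a top cube. The Lebesgue mean of $f$ over $Q$ is $\langle f\rangle_Q$.

Let $\varphi_Q(\tau)=\langle\varphi(\cdot,\tau)\rangle_Q$. For $\alpha>0$ and a non-negative sequence $g=(g_Q)_{Q\in\D}$ put
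\[
\varrho(g)=\sum_Q|Q|\varphi_Q(g_Q),\qquad H_\alpha g=\sum_Q\ell_Q^\alpha g_Q\chi_Q,
\]
and let $\|g\|$ be the Luxemburg norm given by $\varrho$. We shall compare the constants
\begin{align*}
K_m&=\sup\{\|u\|_\psi:u\in C_c^\infty(\R^n),\ \|u\|_{m,\varphi}\le1\},\\
N_\alpha&=\sup\{\|H_\alpha g\|_\psi:\varrho(g)\le1\}.
\end{align*}
By the Fatou property, finitely supported sequences suffice to compute $N_\alpha$.

The non-decreasing function
\[
\gamma_Q(s)=\sup\{\tau\ge0:\varphi_Q(\tau)\le s\tau\}\in[0,\infty]
\]
marks the end of the interval on which the difference defining the Young conjugate of $\varphi_Q$ is non-negative. If $\varphi$ does not depend on $x$, then $\gamma_Q=\gamma$ does not depend on $Q$.

\begin{lemma}\label{elem}
Let $s,\tau\in[0,\infty)$.
\begin{enumerate}
\item If $\tau\le\gamma_Q(s)$, then $\varphi_Q(\tau)\le s\tau$.
\item $s\tau\le\varphi_Q(\tau)+s\gamma_Q(s)$.
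\item If $\varphi\in\Delta_2$, then $\gamma_Q(D^{-j}s)\le2^{-j}\gamma_Q(s)$ for $j=0,1,\dots$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $\varphi_Q(\tau)/\tau$ is non-decreasing and left-continuous. For (2), note that either $\tau\le\gamma_Q(s)$ or $s\tau<\varphi_Q(\tau)$. For (3), if $\varphi_Q(\tau)\le D^{-j}s\tau$, then $\varphi_Q(2^j\tau)\le s\tau\le s2^j\tau$.
\end{proof}

\begin{definition}\label{def}
Fix $\alpha,\lambda>0$. For $k\in\mathbb Z$ and $Q\in\D$ let
\begin{gather*}
\nu_k(E)=\int_E\psi(x,2^k/\lambda)\,d\mu(x),\\
w_k(Q)=\ell_Q^\alpha\,\gamma_Q\big(2^{-k}\ell_Q^{\alpha-n}\min\{\nu_k(Q),1\}\big),\qquad
W_k^Q=\sum_{R\subseteq Q}w_k(R)\chi_R.
\end{gather*}
The cube $Q$ is \emph{$k$-heavy} if $\nu_k(Q)>1$, and \emph{$k$-light} otherwise. It is \emph{$k$-critical} if it is $k$-light and
\[
\nu_k(\{W_k^Q>2^k\})>\tfrac12\nu_k(Q).
\]
Let $B_k$ be the union of all $k$-critical cubes. Consider the conditions
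\begin{gather}
\sum_{Q\supseteq R}w_k(Q)\le2^k\quad\text{for every $k$ and every $k$-heavy cube $R$},\tag{A}\\
\sum_{k\in\mathbb Z}\nu_k(B_k)\le1.\tag{B}
\end{gather}
We denote by $\Lambda_\alpha$ the infimum of those $\lambda$ for which both hold, with $\inf\emptyset=\infty$.
\end{definition}

\begin{remark}
Let $\varphi(\tau)=\tau^p$ with $p>1$, and $\psi(t)=t^q$. Then $\gamma(s)=s^{1/(p-1)}$. A cube $Q$ is $k$-critical exactly when $2^{kq}\mu(Q)\le\lambda^q$ and the Wolff potential
\[
\sum_{R\subseteq Q}\big(\ell_R^{\alpha p-n}\mu(R)\big)^{1/(p-1)}\chi_R
\]
exceeds $(\lambda^q2^{k(p-q)})^{1/(p-1)}$ on more than half of $Q$ with respect to $\mu$. For $p=q$ this threshold does not depend on $k$, as in a testing condition. For $q<p$ it grows with $k$, and (B) is an integrability condition with the exponent $q(p-1)/(p-q)$ known from \cite{COV}.
\end{remark}

\begin{remark}\label{suff}
Put $W_k=\sum_Qw_k(Q)\chi_Q$. Both (A) and (B) follow from
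\[
\sum_k\nu_k(\{W_k>2^k\})\le\tfrac12.
\]
Indeed, a heavy cube violating (A) would lie in $\{W_k>2^k\}$, and this set carries more than half of the mass of each $k$-critical cube.
\end{remark}

\section{Traces of Orlicz--Sobolev spaces}

We first show that $N_\alpha$ is comparable to $\Lambda_\alpha$. Replacing $\psi(x,t)$ by $\psi(x,t/\lambda)$ divides $N_\alpha$ by $\lambda$, so in the next three proofs we may take $\lambda=1$. The first lemma is the one modelled on \cite{LT}.

\begin{lemma}\label{nec}
Conditions {\rm(A)} and {\rm(B)} hold for every $\lambda>8N_\alpha$.
\end{lemma}
\begin{proof}
Let $\lambda=1$ and $N_\alpha<1/8$. By \eqref{nm},
\begin{equation}\label{budget}
\varrho(g)\le2\ \Rightarrow\ \varrho_\psi(H_\alpha g)\le\tfrac14.
\end{equation}
By Lemma \ref{elem}(1),
\begin{equation}\label{cost}
\ell_R^\alpha g_R\le w_k(R)\ \Rightarrow\ |R|\varphi_R(g_R)\le2^{-k}\ell_R^\alpha g_R\min\{\nu_k(R),1\}.
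\end{equation}

Suppose that (A) fails for a $k$-heavy cube $R$. Choose $g$ supported on finitely many cubes $Q\supseteq R$, with $\ell_Q^\alpha g_Q\le w_k(Q)$ and $\sum_Q\ell_Q^\alpha g_Q=2^k$. Then $\varrho(g)\le1$ by \eqref{cost}, and $H_\alpha g=2^k$ on $R$. Hence \eqref{budget} gives $\nu_k(R)\le1/4$, a contradiction.

To prove (B), let $Q$ be $k$-critical. For $R\subseteq Q$ put
\[
s_R=\min\Big\{2^k,\sum_{R\subseteq P\subseteq Q}w_k(P)\Big\},\qquad g^{k,Q}_R=\ell_R^{-\alpha}(s_R-s_{\hat R}),
\]
where $s_{\hat Q}=0$, and let $g^{k,Q}_R=0$ for the other cubes. Then $\ell_R^\alpha g_R^{k,Q}\le w_k(R)$ and $H_\alpha g^{k,Q}=\min\{W_k^Q,2^k\}$. By \eqref{cost},
\begin{equation}\label{piece}
\varrho(g^{k,Q})\le2^{-k}\int H_\alpha g^{k,Q}\,d\nu_k\le\nu_k(Q)\le1.
\end{equation}

Take finitely many pairs $(k_i,Q_i)$ such that $Q_i$ is $k_i$-critical and cubes with the same value of $k_i$ are disjoint. We show by induction that
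\[
\Sigma_j=\sum_{i\le j}\nu_{k_i}(Q_i)\le1.
\]
We have $\Sigma_0=0$. If $\Sigma_{j-1}\le1$, then $\Sigma_j\le2$, because $Q_j$ is light. By \eqref{piece}, the sequence $g=\max_{i\le j}g^{k_i,Q_i}$ satisfies $\varrho(g)\le\Sigma_j\le2$.

For $i\le j$ we have $H_\alpha g\ge2^{k_i}$ on $E_i=\{W_{k_i}^{Q_i}>2^{k_i}\}\subseteq Q_i$. For each $k$, a point lies in at most one set $E_i$ with $k_i=k$. Criticality, \eqref{conv} and \eqref{budget} now give
\[
\Sigma_j\le2\sum_{i\le j}\nu_{k_i}(E_i)\le4\varrho_\psi(H_\alpha g)\le1.
\]
This completes the induction. Every finite union of $k$-critical cubes is a disjoint union of such cubes, so (B) follows by monotone convergence.
\end{proof}

The converse rests on an energy estimate. The total mass of a measure $\omega$ is denoted by $\|\omega\|$.

\begin{lemma}\label{energy}
Suppose that $\varphi$ is independent of $x$ or that $\varphi\in\Delta_2$, and let {\rm(A)} hold. Fix $k$ and a Borel measure $\omega\le\nu_k$ with $\omega(B_k)=0$ and $\|\omega\|\le1$. Put
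\[
e(R)=\ell_R^\alpha\gamma_R\big(2^{-k}\ell_R^{\alpha-n}\omega(R)\big).
\]
Then
\[
\sum_Re(R)\omega(R)\le C_02^k\|\omega\|.
\]
The constant $C_0$ depends only on $n,\alpha$ in the first case and only on $D$ in the second.
\end{lemma}
\begin{proof}
Write $t=2^k$ and omit the index $k$. Call $R$ \emph{charged} if $\omega(R)>0$. Since $\omega(B)=0$, no charged cube is critical. It follows that
\begin{equation}\label{single}
w(R)\le t\quad\text{for every charged }R.
\end{equation}
For heavy $R$ this is contained in (A). A light charged cube with $w(R)>t$ would have $W^R>t$ on all of $R$, and would be critical.

We claim that every light charged cube $P$ satisfies
\begin{equation}\label{carl}
\sum_{S\subseteq P,\ S\text{ charged}}w(S)\nu(S)\le2t\,\nu(P).
\end{equation}
Select the maximal charged cubes $R\subseteq P$ with $\sum_{R\subseteq Q\subseteq P}w(Q)>t$. By \eqref{single} they are strictly smaller than $P$. They lie in $\{W^P>t\}$, so their total $\nu$-measure is at most $\nu(P)/2$. The sum of $w(S)\chi_S$ over the charged $S\subseteq P$ which lie in no selected cube is at most $t$ everywhere. Hence these $S$ contribute at most $t\nu(P)$ to \eqref{carl}. Repeating the argument in each selected cube and summing a geometric series proves the claim.

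It is enough to estimate $\sum e(R)\omega(R)$ over a finite family $\mathcal A$ of charged cubes. Note that $e(R)\le w(R)$. Apply (A) to the smallest heavy cube of $\mathcal A$ containing a given point, and integrate with respect to $\omega$. This shows that the heavy cubes contribute at most $t\|\omega\|$.

In the case of $\varphi$ independent of $x$ put $D=2^n$. In both cases split the light cubes of $\mathcal A$ into the families
\[
\mathcal A_j=\{R: D^{-j-1}\nu(R)<\omega(R)\le D^{-j}\nu(R)\},\qquad j\ge0.
\]
For each $j$, the maximal cubes $P$ of $\mathcal A_j$ are disjoint and satisfy $\nu(P)\le D^{j+1}\omega(P)$.

Let $\varphi\in\Delta_2$. Lemma \ref{elem}(3) gives $e(R)\le2^{-j}w(R)$ for $R\in\mathcal A_j$. By \eqref{carl}, the cubes of $\mathcal A_j$ contained in a maximal cube $P$ contribute at most
\[
2^{-j}D^{-j}\cdot2t\nu(P)\le2^{1-j}Dt\,\omega(P).
\]
Summation over $P$ and $j$ finishes this case.

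Now let $\varphi$ be independent of $x$. Here the decay in $j$ comes from comparing a cube with its ancestors. Let $R\in\mathcal A_j$, $0\le i\le j$ and $R^{(i)}\in\D$. Since $R$ is light and $2^{-jn}\le2^{i(\alpha-n)}$,
\[
\ell_R^{\alpha-n}\omega(R)\le2^{-jn}\ell_R^{\alpha-n}\nu(R)\le(2^i\ell_R)^{\alpha-n}\min\{\nu(R^{(i)}),1\}.
\]
The monotonicity of $\gamma$ and \eqref{single} give
\begin{equation}\label{shift}
e(R)\le2^{-i\alpha}w(R^{(i)})\le2^{-i\alpha}t.
\end{equation}
Let $P$ be the maximal cube of $\mathcal A_j$ containing $R$. There are three possibilities.

(a) $R^{(j)}\notin\D$. This occurs only in the inhomogeneous setting. Choosing $i$ so that $R^{(i)}$ is a top cube, we get $e(R)\le\ell_R^\alpha t$. All such cubes, for all $j$ together, contribute at most $t\|\omega\|\sum_{i\ge0}2^{-i\alpha}$.

(b) $R^{(j)}\in\D$ and $P\subsetneq R^{(j)}$. For fixed $j$ and $P$ these cubes have at most $j$ different sizes. By \eqref{shift} with $i=j$, they contribute at most $j2^{-j\alpha}t\,\omega(P)$.

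(c) $R^{(j)}\subseteq P$. The cubes $R\in\mathcal A_j$ with a given ancestor $S=R^{(j)}$ are disjoint, so their total $\omega$-measure is at most $2^{-jn}\nu(S)$. By \eqref{shift} and \eqref{carl}, for fixed $j$ and $P$ the contribution is at most
\[
2^{-j\alpha}2^{-jn}\cdot2t\nu(P)\le2^{n+1}2^{-j\alpha}t\,\omega(P).
\]
It remains to sum (b) and (c) over $P$ and $j$.
\end{proof}

\begin{lemma}\label{disc}
Suppose that $\varphi$ is independent of $x$ or that $\varphi\in\Delta_2$. Then
\[
\tfrac18\Lambda_\alpha\le N_\alpha\le6(C_0+2)\Lambda_\alpha.
\]
\end{lemma}
\begin{proof}
The first inequality is Lemma \ref{nec}. For the second, assume (A) and (B) with $\lambda=1$, and put $L=C_0+2$. Let $g$ be finitely supported with $\varrho(g)\le1$.

Put $s_Q=\sum_{P\supseteq Q}\ell_P^\alpha g_P$, and define $h^k$ by letting $\ell_Q^\alpha h_Q^k$ be the length of
\[
(s_{\hat Q},s_Q]\cap(L2^k,L2^{k+1}].
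\]
Then $\sum_kh^k=g$, so $\sum_k\varrho(h^k)\le1$ by \eqref{conv}. Moreover, $H_\alpha h^k=L2^k$ on the set $E_k=\{H_\alpha g\ge L2^{k+1}\}$.

Let $\omega\le\nu_k$ be concentrated on $E_k\setminus B_k$, with $\|\omega\|\le1$. By Lemma \ref{elem}(2) and Lemma \ref{energy},
\begin{align*}
L\|\omega\|&=2^{-k}\int H_\alpha h^k\,d\omega=\sum_Q|Q|\,h_Q^k\cdot2^{-k}\ell_Q^{\alpha-n}\omega(Q)\\
&\le\varrho(h^k)+2^{-k}\sum_Qe(Q)\omega(Q)\le\varrho(h^k)+C_0\|\omega\|.
\end{align*}
Hence $\|\omega\|\le\varrho(h^k)/2\le1/2$.

Since $\mu$ is $\sigma$-finite, the restriction of $\nu_k$ to $E_k\setminus B_k$ is an increasing limit of finite measures. None of them has mass greater than one, for after normalization it would contradict the last estimate. Thus the estimate applies to each of them, and $\nu_k(E_k\setminus B_k)\le\varrho(h^k)/2$.

If $L2^{k+1}\le H_\alpha g(x)<L2^{k+2}$, then $x\in E_k$ and $H_\alpha g(x)/(4L)<2^k$. Together with (B), this gives
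\[
\varrho_\psi\big(H_\alpha g/(4L)\big)\le\sum_k\nu_k(E_k)\le1+\tfrac12.
\]
By \eqref{nm}, $\|H_\alpha g\|_\psi\le6L$.
\end{proof}

The next two lemmas pass between functions and sequences. Until the end of the proof of Theorem \ref{main}, the constants $C$ depend only on $n$ and $m$.

\begin{lemma}\label{quant}
Let $v\ge0$ be a compactly supported Lipschitz function. There are numbers $a_Q\ge0$ and pairwise disjoint sets $E_Q\subseteq Q$ such that $v\le\sum_Qa_Q\chi_Q$ everywhere, $a_Q\le C\langle v\rangle_Q$ for top cubes, and
\[
a_Q\le C\frac{\ell_Q}{|Q|}\int_{E_Q}|\nabla v|\,dx
\]
for all other cubes.
\end{lemma}
\begin{proof}
Let $\varepsilon=2^{-n-1}$ and
\[
c_Q=\inf\{s\ge0:|Q\cap\{v>s\}|\le\varepsilon|Q|\}.
\]
Then $|Q\cap\{v>c_Q\}|\le\varepsilon|Q|\le|Q\cap\{v\ge c_Q\}|$. In the homogeneous setting $c_Q=0$ for all large cubes. Put
\[
b_Q=\max_{P\in\D,\ P\supseteq Q}c_P,\qquad a_Q=b_Q-b_{\hat Q},\qquad E_Q=Q\cap\{b_{\hat Q}<v<b_Q\}.
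\]
The sets $E_Q$ are disjoint, since $b_{\hat R}\ge b_Q$ whenever $R\subsetneq Q$. By the continuity of $v$,
\[
\sum_{Q\ni x}a_Q=\sup_{Q\ni x}b_Q\ge v(x).
\]
For a top cube, $a_Q=c_Q\le\langle v\rangle_Q/\varepsilon$.

Let $Q$ be any other cube with $a_Q>0$. Then $b_Q=c_Q$, so the function $z=\min\{(v-b_{\hat Q})_+,a_Q\}$ equals $a_Q$ on a subset of $Q$ of measure at least $\varepsilon|Q|$. It vanishes on at least half of $Q$, because
\[
|Q\cap\{v>b_{\hat Q}\}|\le\varepsilon|\hat Q|=|Q|/2.
\]
Also $|\nabla z|=|\nabla v|\chi_{E_Q}$ a.e.\ in $Q$. The Poincar\'e inequality gives
\[
\varepsilon|Q|a_Q\le\int_Q|z-\langle z\rangle_Q|\,dx\le C\ell_Q\int_{E_Q}|\nabla v|\,dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{test}
Let $g$ be finitely supported and $g^*=\max_Qg_Q\chi_{3Q}$. There is $u\in C_c^\infty(\R^n)$ with $u\ge H_mg$ and $|\nabla^mu|\le Cg^*$. In the inhomogeneous setting, also $|\nabla^lu|\le Cg^*$ for $0\le l<m$.
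\end{lemma}
\begin{proof}
Let $\mathcal F_j=\{Q:2^j\le g_Q<2^{j+1}\}$. Let $U_j$ be the union of the interiors of the cubes $3Q$, $Q\in\mathcal F_j$, and let $d_j$ be the distance to $\R^n\setminus U_j$.

Denote by $\eta_{j,i}$ the standard mollification, at radius $2^{i-2}$, of the characteristic function of $\{d_j>2^{i-1}\}$. Then $|\nabla^l\eta_{j,i}|\le C2^{-il}$ for $l\le m$. Moreover, $\eta_{j,i}=0$ where $d_j<2^{i-2}$, and $\eta_{j,i}=1$ where $d_j>3\cdot2^{i-2}$. Put
\[
u_j=\sum_i2^{im}\eta_{j,i},
\]
the sum being over those $i$ for which $2^i$ is the side of a cube in $\mathcal F_j$.

On $Q\in\mathcal F_j$ we have $d_j\ge\ell_Q$, so $u_j\ge\sum_{Q\in\mathcal F_j}\ell_Q^m\chi_Q$. At any point, $\nabla^m\eta_{j,i}\ne0$ for at most two values of $i$. Hence $|\nabla^mu_j|\le C\chi_{U_j}$. In the inhomogeneous setting $i\le0$, and the same bound for the lower derivatives follows by summing a geometric series.

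Since $\sum_j2^j\chi_{U_j}\le2g^*$, the function $u=\sum_j2^{j+1}u_j$ has the required properties.
\end{proof}

We can now solve the trace problem.

\begin{theorem}\label{main}
Let $\varphi$ be a Young function, $\psi$ a Musielak--Orlicz function, $\mu$ a $\sigma$-finite Borel measure on $\R^n$, and $m\ge1$ an integer. In each of the two settings, the inequality
\[
\|u\|_\psi\le K\|u\|_{m,\varphi},\qquad u\in C_c^\infty(\R^n),
\]
holds with some finite $K>0$ if and only if {\rm(A)} and {\rm(B)} hold with $\alpha=m$ for some $\lambda>0$. Moreover,
\[
C^{-1}\Lambda_m\le K_m\le C\Lambda_m,
\]
where $C$ depends only on $n$ and $m$.
\end{theorem}
\begin{proof}
By Lemma \ref{disc}, it is enough to compare $K_m$ with $N_m$.

Let $g$ be finitely supported with $\varrho(g)\le1$. Then $\varrho_\varphi(g^*)\le3^n$, so the function from Lemma \ref{test} satisfies $\|u\|_{m,\varphi}\le C$. Hence $N_m\le CK_m$.

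Conversely, let $\|u\|_{m,\varphi}\le1$. We show by induction on $i=1,\dots,m$ that there is a sequence $g$ with
\begin{equation}\label{ind}
|\nabla^{m-i}u|\le H_ig\ \text{ everywhere},\qquad\|g\|\le C.
\end{equation}
The case $i=m$ gives $K_m\le CN_m$.

At step $i$ we apply Lemma \ref{quant} to $v=|\nabla^{m-i}u|$, for which $|\nabla v|\le|\nabla^{m-i+1}u|$ a.e. Let $g^0$ be the sequence equal to $a_Q$ on the top cubes and to zero elsewhere. In the homogeneous setting $g^0=0$. In the inhomogeneous one, Jensen's inequality gives $\|g^0\|\le C\|v\|_\varphi\le C$.

For $i=1$ take $g_Q=a_Q/\ell_Q$. If $Q$ is not a top cube, Jensen's inequality gives
\[
|Q|\varphi(g_Q/C)\le\int_{E_Q}\varphi(|\nabla^mu|)\,dx.
\]
The sets $E_Q$ are disjoint, so $\|g-g^0\|\le C$, and \eqref{ind} follows.

Suppose that \eqref{ind} holds for some $i<m$, and let $v=|\nabla^{m-i-1}u|$. Denote by $(A_jg)_Q$ the arithmetic mean of $g_R$ over the subcubes $R$ of $Q$ of side $2^{-j}\ell_Q$. By convexity $\|A_jg\|\le\|g\|$, so the sequence $g'=\sum_{j\ge0}2^{-ij}A_jg$ satisfies $\|g'\|\le2\|g\|$. If $Q$ is not a top cube, then
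\[
a_Q\le C\ell_Q\langle H_ig\rangle_Q=C\ell_Q\sum_{P\supsetneq Q}\ell_P^ig_P+C\ell_Q^{i+1}g'_Q.
\]
For $x\in P$ we have $\sum_{Q:\,x\in Q\subsetneq P}\ell_Q=\ell_P$. Summing over the cubes $Q\ni x$, we obtain
\[
v\le H_{i+1}(Cg+Cg'+g^0).
\]
This is \eqref{ind} for $i+1$.
\end{proof}

\begin{remark}
Take $\psi(x,t)=\psi_0(|y(x)|t)$ and the Lebesgue measure. Then $K_m$ is the norm of multiplication by $y$, acting from the Orlicz--Sobolev space into $L^{\psi_0}$. So Theorem \ref{main} also describes these pointwise multipliers, for arbitrary Young functions $\varphi$ and $\psi_0$. For the theory in the case of powers see \cite{MS}.
\end{remark}

The following example shows the criterion at work in a non-reflexive space.

\begin{example}
Consider the inhomogeneous setting with $n\ge2$, $m=1$ and $\mu$ finite. Let $\varphi(t)=t\log^a(e+t)$ and $\psi(t)=t\log^b(e+t)$, where $a>0$ and $0\le b\le a$. Then $K_1<\infty$ if and only if, for some $c$,
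\[
\mu(Q)\le c\,\ell_Q^{n-1}\log^{a-b}(e/\ell_Q),\qquad Q\in\D.
\]
Necessity follows by testing on a smooth bump of height $\ell_Q^{1-n}\log^{-a}(e/\ell_Q)$ on $Q$, supported in $3Q$.

For sufficiency, note that $\gamma(s)\le\exp(s^{1/a})$. If $\lambda\ge\max\{1,2^ac\}$, then the argument $s$ of $\gamma$ in $w_k(Q)$ satisfies
\[
s^{1/a}\le\tfrac12\log(e+2^k)+\tfrac12\log(e/\ell_Q).
\]
Therefore $w_k(Q)\le(e\ell_Q(e+2^k))^{1/2}$, and $W_k\le6(e+2^k)^{1/2}\le2^k$ for $k\ge6$. For large $\lambda$ we also have $\sum_{k\le5}\nu_k(\R^n)\le1/2$. So Remark \ref{suff} applies.
\end{example}

\section{Riesz potentials}

Lemma \ref{disc} allows any real order and a function $\varphi$ depending on the point. We use this for the Riesz potential
\[
I_\alpha f(x)=\int_{\R^n}|x-y|^{\alpha-n}f(y)\,dy,\qquad0<\alpha<n.
\]
We work in the homogeneous setting and write $M$ for the Hardy--Littlewood maximal operator over all cubes with sides parallel to the axes.

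\begin{theorem}\label{riesz}
Suppose that $\varphi$ is independent of $x$ or that $\varphi\in\Delta_2$, and that $M$ is bounded on $L^\varphi(\R^n)$. Let $\psi$ and $\mu$ be as in Theorem \ref{main}. Then
\[
C^{-1}\Lambda_\alpha\le\sup\{\|I_\alpha f\|_\psi:f\ge0,\ \|f\|_\varphi\le1\}\le C\Lambda_\alpha,
\]
where $C$ depends only on $n$, $\alpha$ and $\varphi$. If $\alpha=m$ is an integer, the same estimates hold for $K_m$.
\end{theorem}
\begin{proof}
By Lemma \ref{disc} we may replace $\Lambda_\alpha$ by $N_\alpha$.

Let $g$ be finitely supported with $\varrho(g)\le1$, and put $f=\max_Qg_Q\chi_Q$. Then $\varrho_\varphi(f)\le1$. Since $\sum_{Q\ni x,y}\ell_Q^{\alpha-n}\le C|x-y|^{\alpha-n}$, we have
\[
H_\alpha g\le\sum_Q\ell_Q^\alpha\langle f\rangle_Q\chi_Q\le CI_\alpha f.
\]
This gives the lower estimate.

For the upper one we may assume that $f\ge0$ is bounded and compactly supported, with $\varrho_\varphi(Mf)\le1$. Let $\mathcal F_j$ be the family of maximal dyadic cubes $F$ with $\langle f\rangle_{3F}>2^j$. Put $g_F=\max\{2^j:F\in\mathcal F_j\}$, and $g_F=0$ if $F$ belongs to none of these families. The cubes of $\mathcal F_j$ are disjoint and lie in $\{Mf>2^j\}$. By \eqref{conv},
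\[
\varrho(g)\le\sum_j\int_{\{Mf>2^j\}}\varphi(x,2^j)\,dx\le2.
\]
For $y\ne x$ there is a dyadic cube $Q\ni x$ with $y\in3Q$ and $|x-y|\ge\ell_Q/2$. Also, each $Q$ with $2^j<\langle f\rangle_{3Q}\le2^{j+1}$ lies in a cube of $\mathcal F_j$. Hence
\[
I_\alpha f\le C\sum_Q\ell_Q^\alpha\langle f\rangle_{3Q}\chi_Q\le C\sum_j\sum_{F\in\mathcal F_j}2^j\ell_F^\alpha\chi_F\le CH_\alpha g,
\]
and so $\|I_\alpha f\|_\psi\le CN_\alpha$. The upper estimate follows from the boundedness of $M$.

Finally, let $\alpha=m$. The classical bound $|u|\le CI_m(|\nabla^mu|)$ gives $K_m\le CN_m$. The reverse inequality follows from Lemma \ref{test}, because $g^*\le3^nM(\max_Qg_Q\chi_Q)$.
\end{proof}

The hypotheses hold for $\varphi(x,\tau)=\tau^{p(x)}$ when $1<\inf p\le\sup p<\infty$ and $p$ is log-H\"older continuous locally and at infinity, see \cite{DHHR}. Thus Theorem \ref{riesz} characterizes the boundedness of $I_\alpha:L^{p(\cdot)}(\R^n)\to L^{q(\cdot)}(\mu)$ for every $\sigma$-finite Borel measure $\mu$ and every Borel exponent $q(\cdot)\ge1$, with no order assumed between $p$ and $q$.

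The assumption on $M$ cannot be dropped. For $n\ge2$, the Lebesgue measure, $\varphi(t)=t$ and $\psi(t)=t^{n/(n-1)}$, the Sobolev inequality and Theorem \ref{main} give $\Lambda_1<\infty$, while $I_1$ does not map $L^1$ into $L^{n/(n-1)}$.

\end{document}
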